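\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sum rules for flow effects on jet profiles and widths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We determine which $\eta\times\phi$ asymmetries of a jet can be generated by
the flow of a locally isotropic medium. The harmonic moments of a cascade of
massless partons obey a triangular hierarchy, valid for any flow field and any
number of scatterings and emissions. For a tagged parton or a conserved charge
they all vanish, apart from the effect of wide-angle collisions. For general
weights, the difference between the squared $\eta$ and $\phi$ widths starts at
fourth order in the angles, beyond the first subeikonal order, and we compute
it. We give three applications. In uniform flow, the multiplicity and energy
profiles have exactly equal second moments in $\eta$ and $\phi$. In Bjorken
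flow, the cascade is narrower in $\eta$ than in $\phi$ whenever the measured
yield grows with the parent energy. Finally, high-$p_T$ $v_2$ receives a flow
contribution of the same order as that of jet drift.
}
\maketitle

\section{Motivation and formalism}
\label{intro}

The matter formed in nucleus-nucleus collisions at RHIC and the LHC expands at
relativistic speeds while jets cross it. Armesto, Salgado and Wiedemann
\cite{Armesto,ASW} proposed that jets record this motion. They shifted the
scattering potential by a directed momentum $q_0$ of one to four times the
screening mass $\mu$. At first order in opacity, they found that longitudinal
flow makes jet profiles and near-side correlations wider in $\eta$ than in
$\phi$. They also found that transverse flow raises $v_2$.

The coupling to flow has since been derived rather than modelled. At eikonal
order, flow rescales the transport coefficient $\hat q$ \cite{BMS,LRW}. The
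first subeikonal correction is known for broadening and for single emission at
first order in opacity \cite{SSV,KM}, for broadening at all opacities
\cite{ADSS}, and in combination with first gradients \cite{KMRS}. It produces a
dipole, known as jet drift \cite{drift}. Unequal widths have been obtained from
anisotropy in the local rest frame \cite{aniso}, from quark masses
\cite{deadcone}, and from the quantum effect of a sharp boundary \cite{CMP}.
A covariant diffusion tensor for elastic collisions was introduced in
\cite{DMN}. To our knowledge, the width difference that flow itself induces for
massless partons, the central observable of \cite{Armesto,ASW}, has not been
derived. Here we obtain it for an arbitrary flow field and a full cascade,
together with sum rules that hold to all subeikonal orders. We use two
classical ideas: boosts act conformally on directions \cite{Penrose}, and
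holomorphic functions of an isotropic planar random walk have constant mean
\cite{MP}.

We write a massless momentum as $p=p_Tk$, with
$k=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$, and define
\begin{gather}
\zeta=\eta+i\phi,\quad
\bar\partial=\tfrac12(\partial_\eta+i\partial_\phi),\quad
e=2\bar\partial k,\nonumber\\
A=u\cdot k,\quad \omega=Ap_T,\quad \beta=-\frac{u\cdot e}{A}.
\label{defs}
\end{gather}
Here $u^\mu(x)$ is the flow field and $\omega$ is the energy in the local rest
frame. For a parton along the $x$ axis, $\beta=(v_z+iv_y)/(1-v_x)$. The
derivative with respect to $\zeta^*$ at fixed $x$ and $\omega$ is
\begin{equation}
\bar D=\bar\partial+\tfrac12\beta\,p_T\partial_{p_T},
\end{equation}
and $D$ denotes its conjugate. Direct differentiation gives
$\bar\partial e=k/2$ and $\bar\partial\beta=(\beta^2-1)/2$.

Let a second momentum $p'$ have, in the local rest frame, energy $\omega'$,
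polar angle $\theta$ and azimuth $\alpha$ relative to $p$. To find its
laboratory direction we use the spinor
$\lambda=\sqrt{p_T}\,(e^{\zeta/2},e^{-\zeta/2})$, for which
$p^0\pm p^3=|\lambda_{1,2}|^2$ and $p^1+ip^2=\lambda_1\lambda_2^*$. Lorentz
transformations act linearly on $\lambda$. Hence, up to a phase and for a
suitable orientation of $\alpha$,
\begin{equation}
\lambda'=c\Big[\lambda+e^{i\alpha}\tan\frac\theta2\,\chi\Big],\qquad
c^2=\frac{\omega'}{\omega}\cos^2\frac\theta2,
\end{equation}
where $\chi$ is the spinor of the momentum opposite to $p$ in the rest frame.
Set $\rho_i=\chi_i/\lambda_i$. The invariant $|\det(\lambda,\chi)|=2\omega$
gives $\rho_1-\rho_2=2A$, for a suitable origin of $\alpha$. At fixed $\omega'$
the first-order variation of $\ln p_T'$ is ${\rm Re}(\beta^*\Delta\zeta)$, which
gives $\rho_1+\rho_2=2A\beta^*$. In terms of
\[
w=re^{i\alpha},\qquad r=2A\tan(\theta/2),
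\]
we then have, without approximation,
\begin{gather}
\lambda'_{1,2}=c\,\lambda_{1,2}\big[1+\tfrac12(\beta^*\pm1)w\big],
\label{spinor}\\
\Delta\zeta\equiv\zeta'-\zeta
=\ln\frac{1+\frac12(\beta^*+1)w}{1+\frac12(\beta^*-1)w}
=w-\frac{\beta^*}{2}w^2+\dots
\label{map}
\end{gather}
Call the set of directions with polar angle at most $\theta$ the \emph{disc} of
$p'$. If it contains neither beam direction, (\ref{map}) is holomorphic on it.
Therefore, \emph{$(\Delta\zeta)^j$ contains only Fourier modes $e^{in\alpha}$
with $n\ge j$, whatever the flow velocity.} For a smooth function $F$, Taylor
expansion in $w$ and $w^*$ at fixed $\omega'$ gives the azimuthal averages
\begin{align}
\langle(\Delta\zeta)^j\rangle_\alpha&=0\qquad(j\ge1),\label{mv}\\
\langle(\Delta\zeta)^jF\rangle_\alpha
&=\frac{r^{2j}}{j!}\,\partial_{w^*}^jF\big|_{w=0}+O(r^{2j+2}).
\label{taylor}
\end{align}
By (\ref{map}), at $w=0$ we have $\partial_{w^*}F=\bar DF$ and
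$\partial_{w^*}^2F=(\bar D^2-\beta\bar D)F$.

We describe the jet by linear kinetic theory. Partons move independently along
straight lines, $dx=k\,d\ell$, between local interactions. Let $d\Gamma$ be the
mean number of outgoing partons with given species, $\omega'$ and $\theta$ per
unit $\ell$, and $\Gamma_{\rm tot}$ the interaction rate. Both equal $A$ times
their rest-frame values, since $u\cdot dx=A\,d\ell$. They may describe elastic
collisions with energy loss, emission at finite angle, and collinear splitting
with Landau-Pomeranchuk-Migdal (LPM) rates \cite{AMY,BIM}. Their dependence on
$x$, energy and species is arbitrary. Our assumptions are:
\begin{itemize}
\item[(i)] The outgoing partons are uniformly distributed in $\alpha$. This
holds for unpolarized partons in any locally isotropic medium.
\item[(ii)] Soft singularities are cut off, so that rates are bounded, and the
medium has a finite lifetime. The multiple-interaction series then converges.
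\item[(iii)] We keep only \emph{narrow} interactions, in which the discs of the
outgoing partons that we follow lie in a fixed cone of radius $R<\pi$ around
the jet's parent. This selection does not involve $\alpha$. Wide interactions
are considered below.
\end{itemize}

For a cascade started by a parton at $(x,p)$, and a weight $W$, we define the
harmonic moments of the final state,
\begin{equation}
H_m(x,p)=\Big\langle\sum_iW(p_i)\,(\zeta_i-\zeta)^m\Big\rangle .
\end{equation}
The ratio $H_1/H_0$ is the centroid of the profile, and
\[
H_2/H_0=\langle\Delta\eta^2\rangle-\langle\Delta\phi^2\rangle
+2i\langle\Delta\eta\Delta\phi\rangle
\]
is the asymmetry of interest. Consider the first step $d\ell$, and expand
$(\zeta_i-\zeta)^m$ binomially in $\zeta'-\zeta$ and $\zeta_i-\zeta'$. This gives
\begin{equation}
{\cal L}H_m+\sum_{j=1}^m\binom mjV_jH_{m-j}=0,
\label{hier}
\end{equation}
where species labels are implicit and
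\begin{align}
{\cal L}F&=k^\mu\partial_\mu F+\int\! d\Gamma\,\langle F(p')\rangle_\alpha
-\Gamma_{\rm tot}F,\nonumber\\
V_jF&=\int\! d\Gamma\,\langle(\Delta\zeta)^jF(p')\rangle_\alpha .
\end{align}
After the medium has ended, $H_0=W$ and $H_{m\ge1}=0$. We write
$G=-{\cal L}^{-1}$ for the inverse with vanishing final condition. It is
positive, since it integrates a source along all lines of the cascade.

Suppose that $W$ counts one tagged line, for instance the parent quark through
all its collisions and emissions, or a charge conserved among the partons
followed. Then $H_0$ is independent of $x$ and $p$, and (\ref{mv}) gives
$V_jH_0=0$. Induction on $m$ in (\ref{hier}) yields our first result,
\begin{equation}
H_m=0\qquad\text{for all } m\ge1 .
\label{sumrule}
\end{equation}
\emph{The mean deflection vanishes and the $\eta$ and $\phi$ widths are equal,
to all orders in the flow velocity, its gradients, the opacity and the
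scattering angles.}

If wide interactions are restored, a tagged line evolves as before until the
first of them occurs. Let $P_{\rm wide}$ be the probability that one does. The
two evolutions differ only in that event, so
\begin{equation}
\big|\big\langle(\Delta\zeta)^m\,\Theta(R-|\Delta\zeta|)\big\rangle\big|
\le2R^mP_{\rm wide}.
\label{edge}
\end{equation}
For Coulomb tails this correction is only power suppressed, as the
Gyulassy-Wang model \cite{GW} illustrates. There $\omega'=\omega$ and
$d\Gamma\propto d\Omega/(2p\cdot p'+\mu^2)^2$, with the rest-frame solid angle
$d\Omega=p_T'^2\,d\eta'd\phi'/\omega^2$. Since $p'\cdot u=\omega$, exactly
\begin{equation}
d\Gamma\propto\frac{d\eta'\,d\phi'}{(k'\cdot P)^2},\qquad
P=p+\frac{\mu^2}{2\omega}\,u .
\end{equation}
At small angles this is the shifted potential
$(|q-q_0|^2+\mu^2)^{-2}$ of \cite{Armesto,ASW}, with $q=p_T\Delta\zeta$. The
shift is no longer a free parameter:
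\begin{equation}
q_0/\mu=\beta\mu/(2p_T).
\end{equation}
Its subeikonal size agrees with \cite{SSV}. By (\ref{sumrule}), the resulting
mean deflection is due entirely to wide collisions, and it lacks the Coulomb
logarithm of $\hat q$.

For a general weight we expand in the angles. That is, we scale all $\theta$ by
a common small factor at fixed rates and fixed $R$, with smooth rates, fields
and weight. Equation (\ref{taylor}) gives $V_j=O(r^{2j})$, so (\ref{hier})
implies $H_m=O(r^{2m})$. By contrast, a rest-frame anisotropy violates (i) and
can give $H_2=O(r^2)$. Let $G_0$ and $h$ be the values of $G$ and $H_0$ for the
strictly collinear cascade, which lives on one straight ray. Define the positive
operators $\Gamma_nF=\int d\Gamma\,r^nF(p'\!\parallel p)$. Our second result is
\begin{align}
H_1&=G_0\Gamma_2\bar Dh+O(r^4),\label{H1}\\
H_2&=2\,G_0\Gamma_2\bar D\,G_0\Gamma_2\bar Dh\nonumber\\
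&\quad+\tfrac12G_0\Gamma_4(\bar D^2-\beta\bar D)h+O(r^6).\label{H2}
\end{align}
These equations resum any number of splittings in any flow field. They show
that narrow interactions create an asymmetry only through selection: a kick
changes the weight that the parton will eventually deliver.

For recoilless elastic scattering they can be evaluated in closed form. Let
$\hat q$ and $\hat q_4$ be the second and fourth moments of the momentum
transfer per unit rest-frame time, taken independent of energy, and set
$J^\mu=\hat q\,u^\mu$. Then $G_0$ is integration along $x+\ell k$,
$\Gamma_4=A\hat q_4/p_T^4$, and
\[
\Gamma_2\bar D=p_T^{-2}\big[k\cdot J\,\bar\partial
-\tfrac12\,e\cdot J\,p_T\partial_{p_T}\big].
\]
For $W=p_T^s$ we use
\begin{gather}
\bar\partial\!\int\! d\ell\,e\cdot J
=\tfrac12\!\int\! d\ell\,\big[k\cdot J+\ell\,e^\mu e^\nu\partial_\mu J_\nu\big],
\nonumber\\
(\bar D^2-\beta\bar D)p_T^s=\tfrac s4\big[(s-1)\beta^2-1\big]p_T^s,
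\label{second}
\end{gather}
and obtain
\begin{align}
\frac{H_1}{H_0}&=-\frac{s}{2p_T^2}\int\! d\ell\,e\cdot J,\label{dip}\\
\frac{H_2}{H_0}&=\frac{s}{4p_T^4}\bigg\{(s-2)\Big(\!\int\! d\ell\,e\cdot J\Big)^2
-\Big(\!\int\! d\ell\,k\cdot J\Big)^2\nonumber\\
&\ -2\!\int_{\ell_1<\ell_2}\!\!\!\!d\ell_1d\ell_2\,(\ell_2-\ell_1)\,
k\cdot J(\ell_1)\,e^\mu e^\nu\partial_\mu J_\nu(\ell_2)\nonumber\\
&\ +\frac12\int\! d\ell\,A\hat q_4\big[(s-1)\beta^2-1\big]\bigg\}.
\label{quad}
\end{align}
Both vanish for $s=0$, as (\ref{sumrule}) requires. For $s=1$, (\ref{dip}) is a
mean transverse momentum along the flow, the drift of \cite{SSV,drift}. Equation
(\ref{quad}) gives the width difference in terms of the field $\hat q\,u^\mu$
and its shear. Both formulae also apply at fixed final $p_T$ for a parent
spectrum $dN/dp_T\propto p_T^{-n}$. Replacing $s$ by $p_T\partial_{p_T}$ acting
on $W$ and integrating by parts sets $s=n+2m-1$ in $H_m$.

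\section{Exercises}
\label{ex}

We now return to the three observables of \cite{Armesto}: jet shapes in uniform
flow in Section \ref{shapes}, widths in an expanding medium in Section
\ref{widths}, and $v_2$ in Section \ref{v2}.

\subsection{Uniform flow: jet shapes}
\label{shapes}

For uniform flow we can dispense with kinetic theory. We assume only that the
final particles are massless and that, in the fluid frame, their ensemble is
invariant under rotations about the parent direction. This covers coherent
medium-induced radiation at any opacity, with any number of emissions, in a
medium that is homogeneous in its rest frame and has arbitrary time dependence
there. It does not cover a boundary that is oblique in that frame.

Apply (\ref{spinor}) with $p$ the parent and $p'$ a final particle. The energy
$E$ of $p'$ in any frame is bilinear in $\lambda'$ and $\lambda'^*$, so it
contains only the modes $n=0,\pm1$ in $\alpha$. Under a common rotation of all
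particles, $\prod_aE_{i_a}^{s_a}$ with integers $s_a\ge0$ has modes
$n\ge-\sum_as_a$. A homogeneous polynomial $P_m$ of degree $m$ in the
$\Delta\zeta_{i_a}$ has modes $n\ge m$. Therefore
\begin{equation}
\Big\langle\sum_{i_1\dots i_N}P_m\prod_{a=1}^NE_{i_a}^{s_a}\Big\rangle=0
\quad\text{for }m>\sum_as_a .
\label{select}
\end{equation}
The sum may be restricted by any cuts on $\omega'$ and $\theta$, provided the
discs avoid the beams.

Thus \emph{the multiplicity profile has no harmonic moments, and the energy
profile has only a dipole}. The choice $P_2=(\zeta_i-\zeta_j)^2$ shows that
unweighted pair correlations also have equal widths. The two-point energy
correlator has no moments above $m=2$. Distortions at a fixed radius can occur,
but they must cancel in these moments.

The surviving dipole is also exact. Take $E=p_T'\cosh\Delta\eta$. By
(\ref{spinor}), its $n=-1$ mode is $c^2p_T\beta w^*/2$. Also
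$p'\cdot k=\omega'A(1-\cos\theta)=c^2p_Tr^2/2$. Hence
\begin{equation}
\Big\langle\sum E\,\Delta\zeta\Big\rangle
=\beta\,\Big\langle\sum p_T'(\cosh\Delta\eta-\cos\Delta\phi)\Big\rangle .
\end{equation}
For longitudinal flow at rapidity $Y$ relative to the parent, $\beta=\tanh Y$,
and the mean energy profile is displaced along $\eta$ by some amount $d$. Its
second moments about the parent are equal, so its variances about its own centre
satisfy $\sigma_\eta^2-\sigma_\phi^2=-d^2$. The profile is not stretched along
the flow.

Cuts on the laboratory $p_T$ do produce an asymmetry. For a smooth weight
$W(p_T)$, (\ref{taylor}) and (\ref{second}) give, at leading order in the angles,
\begin{equation}
H_2=\frac18\Big\langle\sum r^4\big(\beta^2p_T^2W''-p_TW'\big)\Big\rangle .
\label{uniform}
\end{equation}
For $W=p_T^s$ with $s>0$, elongation in $\eta$ requires $s>1+\coth^2Y$. Even
then, the relative effect is of order $r^2$.

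This provides a check of (\ref{quad}). For constant $u$ and
$\hat q=\hat q(u\cdot x)$ we have
$e^\mu e^\nu\partial_\mu J_\nu=A\beta^2\,d\hat q/d\ell$. After an integration by
parts, the second line of (\ref{quad}) becomes $(\int d\ell\,e\cdot J)^2$. The
result is (\ref{uniform}), with the expected fourth moment
$p_T^4\langle r^4\rangle=2(\int d\ell\,k\cdot J)^2+\int d\ell\,A\hat q_4$.

\subsection{Bjorken flow: widths of particle distributions}
\label{widths}

The comparison with RHIC data in \cite{Armesto} assumed $Y\simeq1$. In a
boost-invariant collision, a parton produced at $t=z=0$ has no such mismatch,
but its fragments acquire one as they scatter. We compute the resulting
asymmetry for a transversely uniform medium that acts between proper times
$\tau_0$ and $\tau_f$, with any weight $W(p_T)$.

Let $\xi$ be the rapidity of a parton minus its space-time rapidity. Then
$A=\cosh\xi$ and $d\tau=A\,d\ell$, and free streaming gives
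\[
\frac{d\xi}{d\tau}=-\frac{\tanh\xi}{\tau},\qquad
\frac{d\ln\omega}{d\tau}=-\frac{\tanh^2\xi}{\tau}.
\]
In this section all rates are per unit $\tau$. The collinear collision operator
$C(\tau)$ acts on $\omega$ and on the species, and does not depend on $\xi$. The
function $h(\tau,\omega,\xi)$ obeys
\begin{equation}
\Big[\partial_\tau-\frac{\tanh\xi}{\tau}\partial_\xi
-\frac{\tanh^2\xi}{\tau}\,\omega\partial_\omega+C\Big]h=0,
\end{equation}
with $h(\tau_f)=W(\omega/\cosh\xi)$. Let $U(\tau,\tau')$ be the positive
propagator of $\partial_\tau+C$, and write $h=h_0+\xi^2h_2/2+\dots$ Then
$h_0(\tau)=U(\tau,\tau_f)W$ and
\[
(\partial_\tau-2/\tau+C)\,h_2=(2/\tau)\,\omega\partial_\omega h_0 .
\]
The solution with $h_2(\tau_f)=-\omega W'$ is
\begin{align}
h_2(\tau)={}&-\frac{\tau^2}{\tau_f^2}\,U(\tau,\tau_f)\,\omega W'\nonumber\\
&-2\int_\tau^{\tau_f}\!d\tau'\,\frac{\tau^2}{\tau'^3}\,
U(\tau,\tau')\,\omega\partial_\omega h_0(\tau').
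\label{h2}
\end{align}
Here $\bar D=\frac12\partial_\xi$, and a term linear in $\xi$ propagates with an
extra factor $\tau_1/\tau_2$. Equation (\ref{H1}) therefore gives
\[
H_1(\tau_1)=\frac\xi2\int_{\tau_1}^{\tau_f}\!d\tau_2\,\frac{\tau_1}{\tau_2}\,
U(\tau_1,\tau_2)\,\Gamma_2h_2(\tau_2)+O(\xi^3).
\]
For the parent $\xi=\beta=0$, and (\ref{H2}) becomes
\begin{align}
H_2={}&\frac12\int_{\tau_1<\tau_2}\!\!\!\!d\tau_1d\tau_2\,\frac{\tau_1}{\tau_2}\,
U(\tau_0,\tau_1)\Gamma_2U(\tau_1,\tau_2)\Gamma_2h_2(\tau_2)\nonumber\\
&+\frac18\int\! d\tau\,U(\tau_0,\tau)\,\Gamma_4h_2(\tau).
\label{bj}
\end{align}
All the operators in (\ref{bj}) are positive, and (\ref{h2}) fixes the sign of
$h_2$. We conclude that \emph{if the collinear yield $h_0(\tau,\omega)$ is
non-decreasing in $\omega$ at all times, then at the leading order $r^4$}
\begin{equation}
\langle\Delta\eta^2\rangle\le\langle\Delta\phi^2\rangle .
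\label{sign}
\end{equation}
This is opposite to the elongation proposed in \cite{Armesto,ASW}, and it holds
for any time dependence of the rates.

The condition says that a harder parent yields more of the measured quantity.
It can be proved for a gluon cascade with energy-conserving splittings, if the
rate at fixed energy fraction $z$ does not increase with $\omega$ and
$W/\omega$ is non-negative and non-decreasing. This covers the LPM rate
$\propto\omega^{-1/2}$ of \cite{BIM} and the transverse energy above a smooth
threshold. Indeed, follow one line, choosing each daughter with probability
equal to its energy fraction. Then $h_0/\omega$ is the mean final value of
$W/\omega$ on this line. Of two such lines, the softer has the larger rate at
every $z$. We may therefore let it make every jump of the harder one, with the
same $z$, and additional jumps of its own. It then stays softer. So
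$h_0/\omega$ is non-decreasing, and hence so is $h_0$.

For collinear splittings, (\ref{sign}) extends to the separation between a
trigger $a$ and an associated particle $b$ from the same cascade, if both
weights satisfy the condition. Their lines are independent after their last
common vertex. The weighted moment of $(\zeta_a-\zeta_b)^2$ is thus a positive
average, over that vertex, of
\[
H_2^aH_0^b+H_0^aH_2^b-2H_1^aH_1^b .
\]
At order $r^4$ the vertex sits at $\xi=0$, where $H_1=0$. The remaining terms are
non-positive.

As an example, take elastic scattering with $\hat q\propto1/\tau$, negligible
$\hat q_4$ and $W=p_T^s$. Then $h_2=-s\,\omega^s$ and $\Gamma_2=\hat q/\omega^2$.
With $\sigma^2=\int d\tau\,\hat q/2p_T^2$ and $\Lambda=\ln(\tau_f/\tau_0)$, both
(\ref{bj}) and (\ref{quad}) give
\begin{equation}
\langle\Delta\eta^2\rangle-\langle\Delta\phi^2\rangle
=-2s\,\sigma^4\,\frac{\Lambda-1+e^{-\Lambda}}{\Lambda^2}.
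\end{equation}
The limit $\Lambda\to0$ is the static value $-s\sigma^4$, which arises because a
kick in $\eta$ at fixed energy lowers $p_T$. The expansion weakens this
narrowing but never reverses it.

\subsection{Transverse flow: elliptic flow}
\label{v2}

At leading order, flow affects $v_2$ through the factor $A$ in the collinear
rates, as found in \cite{BMS,LRW}. The first angular correction to any yield
follows from $\langle F\rangle_\alpha=F+r^2D\bar DF+O(r^4)$:
\begin{equation}
H_0=h+G_0\Gamma_2D\bar Dh+O(r^4).
\end{equation}
To isolate it, consider elastic scattering in a boost-invariant medium, with
$W=p_T^s\cos2\phi$. Equation (\ref{spinor}) gives $\bar D\ln p_T=\beta/2$ and
$4D\bar D\ln p_T=-1/A^2$. Hence
\begin{align}
v_2=\frac1{4p_T^2}\Big\langle\int\! d\ell\;k\cdot J\,\Big[&
\Big(s^2|\beta|^2-\frac{s}{A^2}-4\Big)\cos2\phi\nonumber\\
&-4s\,{\rm Im}\beta\,\sin2\phi\Big]\Big\rangle .
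\label{v2eq}
\end{align}
The average runs over production points and isotropic initial azimuths. For the
spectrum at fixed final $p_T$, one sets $s=n+1$.

The last term in (\ref{v2eq}) is the drift (\ref{dip}). The term $s^2|\beta|^2$
comes from fluctuations of the laboratory energy transferred by the moving
medium, and enhances the yield of partons that cross the flow. It is absent from
a kernel linear in the transverse velocity, yet it has the same power of
$1/p_T$. The ratio of the two coefficients is of order $s|\beta|/4$, which is not
small for steep spectra. A calculation of $v_2$ at the order of jet drift has to
include both.

\section{Summary}
\label{summ}

We have replaced the shifted-potential model of flow-induced jet asymmetries by
a hierarchy valid for arbitrary flow fields and full cascades. It gives the sum
rule (\ref{sumrule}) to all orders, and the width difference (\ref{H2}) at the
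first order at which it appears. In uniform flow the multiplicity and energy
profiles obey the exact selection rule (\ref{select}). In Bjorken flow the
asymmetry has the sign (\ref{sign}). Within this framework, flow cannot produce
a difference between the squared $\eta$ and $\phi$ widths at the order of the
squared widths themselves. Such a difference would point to other physics, for
example anisotropy in the local rest frame.

For non-uniform flow we have assumed local, independent interactions, so
formation times must be short compared with the scales on which the medium
varies. Wide-angle collisions have been bounded only for a tagged line. The
vacuum shower, masses and hadronization are not included, and we have made no
comparison with data. For such a comparison, (\ref{H2}) and (\ref{quad}) can be
evaluated along straight rays through a hydrodynamic solution.

\end{document}
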